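# A direct proof that at most $2^k$ parallelohedra meet at a face of codimension $k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magazinov proved that a face of codimension $k$ in a face-to-face tiling by parallelohedra belongs to at most $2^k$ tiles. We give a two-paragraph proof that uses only convexity and the scaling of volume. It needs no lattice, central symmetry, separating hyperplanes or antipodal sets, and it applies to every packing by translates of a convex body.

## 1. Background and statement

A *parallelohedron* is a convex polytope that tiles $\mathbb R^d$ face-to-face by translations. The *valence* $\nu(F)$ of a face $F$ of the tiling is the number of tiles containing $F$.

**Theorem (Magazinov [6]).** *If $\dim F=d-k$, then $\nu(F)\le 2^k$.*

The cubic tiling shows that the bound is sharp for all $d$ and $k$.

**Previous proofs.** For $k\le 3$ the bound follows from the classifications of Minkowski [7] and Delaunay [2]. For Voronoi tilings it follows from a classical parity argument. That argument needs the centres of the tiles at $F$ to span an affine space of dimension at most $k$, which, to my knowledge, is still unproved for general parallelohedra (see [3, §2.1] and [6, §2]).

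The only general proof I know of is Magazinov's. It has three steps.

1. Using the lattice of the tiling, match the tiles at $F$ with the faces of one tile that are lattice translates of $F$.
2. Project these faces along $F$. Construct pairs of parallel supporting hyperplanes to show that the resulting points form an antipodal set.
3. Bound the size of this set by extending the volume argument of Danzer and Grünbaum [1] to antipodal sets that need not be full-dimensional.

**What is new.** We prove the following statement directly, without the reduction to antipodal sets. A *convex body* is a compact convex set with nonempty interior.

**Theorem 1.** *Let $P_1,\dots,P_m$ be translates of a convex body $P\subset\mathbb R^d$ with pairwise disjoint interiors. If they all contain a nonempty convex set $F$ of dimension $d-k$, then $m\le 2^k$.*

Taking the $P_i$ to be the tiles that contain a face $F$ gives Magazinov's theorem in full.

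Two ideas are inherited. Projection along $F$ is used in [6]. Comparing translates of a body with its double goes back to Minkowski and is the method of [1], which covers the case $k=d$. The simplification is to apply this comparison to the projection of the open tile itself. An overlap in the projection then gives an overlap of two tiles by a single convex combination.

## 2. The proof

We use one elementary property of a convex set $K$:

$$u\in\operatorname{int}K,\quad v\in K,\quad 0<\lambda<1\quad\Longrightarrow\quad \lambda u+(1-\lambda)v\in\operatorname{int}K. \tag{$*$}$$

It holds because $\lambda\operatorname{int}K+(1-\lambda)v$ is an open subset of $K$. The case $k=0$ of the theorem is trivial, since $F$ then has an interior point, so we assume $k\ge1$.

**Proof of Theorem 1.** Put the origin in the relative interior of $F$ and write $P_i=P-t_i$. Since $0\in P_i$, we have $t_i\in P$. Let $\pi:\mathbb R^d\to\mathbb R^k$ be a linear surjection with kernel $\operatorname{span}F$. The set $Q=\pi(\operatorname{int}P)$ is nonempty, open and bounded. By $(*)$ with $\lambda=\frac12$, we have $\operatorname{int}P+t_i\subset 2\operatorname{int}P$, so

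$$Q+\pi(t_i)\subset 2Q\qquad(i=1,\dots,m). \tag{1}$$

Suppose $m>2^k$. Since $\operatorname{vol}(2Q)=2^k\operatorname{vol}(Q)$, two of these $m$ translates of $Q$ meet. That is, $\pi(a+t_j)=\pi(b+t_i)$ for some $i\ne j$ and $a,b\in\operatorname{int}P$. The points $x=a-t_i\in\operatorname{int}P_i$ and $y=b-t_j\in\operatorname{int}P_j$ then satisfy $x-y\in\ker\pi=\operatorname{span}F$. Hence $f=\varepsilon(x-y)$ lies in $F$ for small $\varepsilon>0$, and

$$\frac{\varepsilon x+0}{1+\varepsilon}=\frac{\varepsilon y+f}{1+\varepsilon}. \tag{2}$$

Since $0\in P_i$ and $f\in P_j$, property $(*)$ puts the left side in $\operatorname{int}P_i$ and the right side in $\operatorname{int}P_j$. This contradicts the disjointness of the interiors. $\blacksquare$

## 3. Comparison with the earlier proof

None of the three lemmas that make up the proof in [6] is used here.

- **Step 1.** The lattice and the correspondence between tiles and faces are unnecessary. We only need that $0\in P-t_i$ means $t_i\in P$.
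- **Step 2.** The separation theorem, the pairs of supporting hyperplanes and the notion of antipodality are all replaced by identity (2). Geometrically, this identity says that the diagonals of a trapezoid cross.
- **Step 3.** In [6] the body being measured is the convex hull of the antipodal set, whose dimension is not known in advance. Its homothets of ratio less than $\frac12$ are separated by further hyperplanes, and the ratio then tends to $\frac12$. Our set $Q$ is open in $\mathbb R^k$ from the start, so inclusion (1) suffices.

The proof also never uses that the tiles cover space or meet face-to-face.

## 4. Two by-products

This section is not needed for Theorem 1. It records what the same argument gives for centrally symmetric bodies. Parallelohedra are centrally symmetric [7]. So is every convex polytope whose translates by a discrete multiset cover almost every point of $\mathbb R^d$ exactly $r$ times, for some integer $r\ge1$ [4]. The next bound therefore applies to all such $r$-fold tilings.

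**Proposition 2.** *Let $P_1,\dots,P_m$ be translates, not necessarily distinct, of a centrally symmetric convex body $P\subset\mathbb R^d$. Suppose that they all contain a convex set $F$ of dimension $d-k$, where $1\le k\le d$, and that no point is interior to more than $r$ of them. Then $m\le r\,2^k$.*

**Proof.** Put the origin in the relative interior of $F$, and replace $P$ by its translate with $P=-P$. Define $t_i$, $\pi$ and $Q$ as in Section 2. Now $-t_i\in P$ as well, so

$$\pi(\operatorname{int}P_i)=Q-\pi(t_i)\subset 2Q.$$

Suppose that $r+1$ of these projections have a common point. After renumbering, there are points $x_i\in\operatorname{int}P_i$, for $1\le i\le r+1$, with the same image under $\pi$. For small $\varepsilon>0$, all the points $f_i=\varepsilon(x_1-x_i)$ lie in $F$. By $(*)$, the point

$$\frac{\varepsilon x_1}{1+\varepsilon}=\frac{\varepsilon x_i+f_i}{1+\varepsilon}$$

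is interior to each of $P_1,\dots,P_{r+1}$, a contradiction. Thus the projections cover each point of $2Q$ at most $r$ times, and $m\operatorname{vol}(Q)\le r\,2^k\operatorname{vol}(Q)$. $\blacksquare$

Superimposing $r$ copies of the cubic tiling shows that this bound is sharp. A Danzer–Grünbaum volume count with multiplicities appears, for a different problem, in [8].

The second by-product describes the faces of maximal valence. It can also be deduced from Groemer's characterization of parallelotopes [5], but we give a direct proof.

**Proposition 3.** *In Theorem 1, suppose that $P$ is a centrally symmetric polytope, $k\ge1$ and $m=2^k$. Then, in suitable linear coordinates on $\mathbb R^k$, the projections $\pi(P_i)$ are the cubes $[-1,1]^k+\sigma$ with $\sigma\in\{-1,1\}^k$.*

In particular, the fan of a face of codimension $k$ and valence $2^k$ is linearly equivalent to the fan of coordinate orthants.

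**Proof.** Use the normalization of Proposition 2, and put $R=\pi(P)$ and $u_i=-\pi(t_i)$. Then $R=-R$, $\operatorname{int}R=Q$ and $u_i\in R$. By the preceding proof with $r=1$, the polytopes $\pi(P_i)=R+u_i\subset 2R$ have disjoint interiors. In particular, the $u_i$ are distinct. These polytopes are closed and have total volume $\operatorname{vol}(2R)$, so they cover $2R$.

Let $G=R\cap\{\ell=1\}$ be a facet of $R$, where $\ell$ is linear and $|\ell|\le1$ on $R$. Every point of $2G$ has the form $q+u_i$ with $q\in R$. The equation $\ell(q)+\ell(u_i)=2$ forces $q,u_i\in G$. Thus $2G$ is covered by the sets $G+u_i$ with $u_i\in G$. Comparing $(k-1)$-dimensional volumes (cardinalities if $k=1$) shows that $G$ contains at least $2^{k-1}$ of the $u_i$. The same holds for $-G$, so $\ell(u_i)=\pm1$ for every $i$.

Since $R$ is bounded, it has $k$ facets whose functionals $\ell$ are linearly independent. Take these functionals as coordinates. Then $R\subset[-1,1]^k$, and the $2^k$ distinct points $u_i\in R$ are exactly the points of $\{-1,1\}^k$. By convexity, $R=[-1,1]^k$. $\blacksquare$
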